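\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\MMS}{\textrm{MMS}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}

\title{\bfseries Two-Fifths of the Maximin Share with a Secretive Agent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the division of indivisible goods among $n$ agents, one of whom is secretive. The goods must be split into $n$ bundles without knowledge of her valuation. Whichever bundle she takes, it must be possible to assign the others fairly. For submodular valuations, Arunachaleswaran, Barman, and Rathi showed that every non-secretive agent can be guaranteed $1/19$ of her maximin share.

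We raise this guarantee to $2/5$ and attain it with a randomized polynomial-time algorithm that uses value queries. The new ratio exceeds $10/27$, the best ratio previously known for submodular valuations even without a secretive agent. In that standard setting our method gives $5/12$. When individual goods are small, the secretive guarantee tends to $1-1/e$, and we show that this is optimal for algorithms making polynomially many value queries.
\end{abstract}

\section{Introduction}

The maximin share ($\MMS$) of an agent, introduced by Budish~\cite{Bud}, is the value she can secure by splitting the goods into $n$ bundles and receiving the worst one. It is not always possible to give all agents their maximin shares~\cite{PW}, so one asks for the largest fraction that can be guaranteed. For monotone submodular valuations, Barman and Krishnamurthy~\cite{BK} obtained a constant fraction, Ghodsi et al.~\cite{GHSSY} obtained $1/3$, and Ben Uziahu and Feige~\cite{BUF} obtained $10/27$. No fraction above $2/3$ is possible~\cite{KKM}. There has been recent progress for the larger classes of XOS and subadditive valuations~\cite{LS,NPS,FF}, but $10/27$ has remained the best bound for submodular valuations, even for existence; see~\cite[Table~1]{FF}.

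These results use the valuations of all the agents. In cake cutting one valuation can be dispensed with: there is a division, determined by the preferences of $n-1$ agents, that can be completed to an envy-free allocation after any choice of the last agent~\cite{Woo,Asada}. Arunachaleswaran, Barman, and Rathi~\cite{ABR} studied such a \emph{secretive} agent in several settings. For maximin fairness they proved a guarantee of $1/19$ under submodular valuations and $1/2$ under additive valuations. We know of no later improvement of these bounds. This paper improves the submodular one.

\medskip\noindent
{\bf Submodular Valuations:} We show that a secretive $2/5$-$\MMS$ allocation always exists and can be found in randomized polynomial time (Theorem~\ref{thm:main}). The algorithm of~\cite{ABR} calls an algorithm for the standard problem and then splits each bundle in two, so it loses a constant factor relative to the standard guarantee. Our argument is direct. It also improves the standard guarantee, from $10/27$ to $5/12$ (Theorem~\ref{thm:standard}).

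\medskip\noindent
{\bf Small Goods:} If each good is worth a small fraction of each agent's maximin share, we obtain a secretive guarantee arbitrarily close to $1-1/e$ (Theorem~\ref{thm:small}). The fraction required does not depend on $n$. In the standard setting, a guarantee of this kind follows by rounding the uniform fractional allocation at the cost of one good per agent; see~\cite{CKKM}. Any larger ratio requires exponentially many value queries (Theorem~\ref{thm:hard}).

\medskip\noindent
{\it Remark:} The secretive problem is at least as hard as the standard one. Given a standard instance, add a secretive agent and a new good whose marginal value to each agent always equals her value for all the original goods. No maximin share decreases. If the secretive agent takes the bundle containing the new good, the other bundles give an allocation for the original instance. The optimal secretive ratio therefore lies between $2/5$ and $2/3$. We do not determine it, and we do not reach the ratio $1/2$ known for additive valuations. The remark closing Section~\ref{sec:mms} describes the obstacle.

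\medskip\noindent
{\bf Our Techniques:} After setting aside large goods, we shuffle the rest and let the agents draw from the deck in turn, each until she is satisfied. A reversal argument (Lemma~\ref{lem:deal}) bounds the probability of failure by a sum of terms, each of which concerns one agent and a \emph{fresh} deck. We therefore never have to track what earlier agents have removed. A packing lemma of the same form, for increasing set families, appears in recent work on hypergraph partitions~\cite[Lemma~2.1]{Jud}, and we claim no novelty for this step.

The main work is to estimate these terms for a submodular valuation. A draw can be slow at the start, because the goods are small, or slow at the end, because few goods complete the bundle. We show that the two effects cannot both be at their worst. To accommodate the secretive agent we follow~\cite{ABR} in giving each agent a backup bundle, in using the last bundle as a shared backup, and in the treatment of agents with two large goods. We draw the shared backup only once, and a tail bound shows that it costs $O(\log n)$ ordinary bundles.

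\section{Notation and Preliminaries}

\subsection{Maximin Shares with a Secretive Agent}

There are $n\ge2$ agents and a set $\G$ of $m$ goods. Agent $n$ is secretive. Each agent $a\in[n-1]$ has a valuation $v_a:2^{\G}\to\mathbb{R}_+$, accessed through value queries. We write $S+g$ for $S\cup\{g\}$ and $y^+$ for $\max\{y,0\}$. All valuations are monotone and submodular, that is, $v_a(S+g)-v_a(S)\ge v_a(T+g)-v_a(T)\ge0$ whenever $S\subseteq T$. The maximin share of $a$ is
\[
\mu_a:=\max_{(B_1,\dots,B_n)}\ \min_{i\in[n]}v_a(B_i),
\]
where the maximum is over $n$-partitions of $\G$. We fix an optimal partition for each agent and call its parts her \emph{maximin bundles}.

A partition $(P_1,\dots,P_n)$ of $\G$ is a \emph{secretive $\alpha$-$\MMS$ allocation} if for every $j\in[n]$ there is a bijection $\pi_j:[n-1]\to[n]\setminus\{j\}$ with $v_a(P_{\pi_j(a)})\ge\alpha\mu_a$ for all $a\in[n-1]$.

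Given a threshold $\tau_a$, we say that $a$ \emph{accepts} $S$, or that $S$ is \emph{acceptable}, if $v_a(S)\ge\tau_a$. A good $g$ is \emph{large} for $a$ if she accepts $\{g\}$. By the next lemma, it suffices to number the agents so that each $a$ accepts both $P_a$ and a \emph{backup} bundle of higher index.

\begin{lemma}[{\cite[Lemma~1]{ABR}}]\label{lem:backup}
If $\sigma:[n-1]\to[n]$ satisfies $\sigma(a)>a$ for all $a$, then for every $j\in[n]$ one can efficiently find a bijection $\pi_j:[n-1]\to[n]\setminus\{j\}$ with $\pi_j(a)\in\{a,\sigma(a)\}$ for all $a$.
\end{lemma}

\subsection{Framework for Dealing Goods}

Let $R\subseteq\G$, and let $\star$ be an extra card, the \emph{joker}. Give the elements of $R\cup\{\star\}$ independent uniform labels in $[0,1]$. Stack them into a \emph{deck} in order of their labels, smallest on top. Write $R_t$ for the set of goods with label less than $t$, and $U$ for the label of the joker. Thus $X:=R_U$ is the set of goods above the joker.

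Let $\F_1,\dots,\F_r$ be families of subsets of $R$, each closed under taking supersets. To \emph{deal} to these families, take $i=1,\dots,r$ in turn, start with $Q_i=\emptyset$, and move cards from the top of the deck to $Q_i$ until $Q_i\in\F_i$. The deal \emph{fails} if the joker is drawn.

\begin{lemma}\label{lem:deal}
The deal fails with probability at most $\sum_{i=1}^r\Pr[X\notin\F_i]$.
\end{lemma}
\begin{proof}
Let $Z$ be the set of goods below the joker. Condition on any sequence of drawn cards that completes the first $i-1$ turns. The remaining cards include the joker and are in uniformly random order. Turn $i$ fails exactly when the set of remaining goods above the joker is not in $\F_i$. Reversing the remaining cards shows that this set has the same conditional distribution as $Z$. Hence
\[
\Pr[\text{turn $i$ is reached and fails}]=\Pr[\text{turn $i$ is reached and }Z\notin\F_i]\le\Pr[Z\notin\F_i].
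\]
Reversing the whole deck shows that $Z$ and $X$ have the same distribution. Now sum over $i$.
\end{proof}

For an agent $a$ and $s\in[0,1]$, define
\[
p_a:=\Pr[v_a(X)<\tau_a],\qquad
p_a(s):=\Pr[U>s,\ v_a(X)<\tau_a]=\int_s^1\Pr[v_a(R_t)<\tau_a]\,dt .
\]
Suppose we deal an acceptable set to each agent in a set $A$, and one further set that all agents in a set $C$ accept. By Lemma~\ref{lem:deal} and a union bound, for every $s$,
\begin{equation}\label{eq:fail}
\Pr[\text{the deal fails}]\ \le\ \sum_{a\in A}p_a+s+\sum_{a\in C}p_a(s).
\end{equation}

We will bound $p_a(s)$ by a differential inequality, of the kind used to analyze the continuous greedy algorithm~\cite{CCPV}.

\begin{lemma}\label{lem:ode}
Let $\Phi:2^R\to\mathbb{R}_+$ be at least $1$ on unacceptable sets. Suppose that $\sum_{g\in R}(\Phi(S)-\Phi(S+g))\ge z\,\Phi(S)$ for all $S\subseteq R$. Then $\Pr[R_t\text{ is unacceptable}]\le\Phi(\emptyset)(1-t)^z$ for $0\le t<1$.
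\end{lemma}
\begin{proof}
The polynomial $f(t)=\E\,\Phi(R_t)$ satisfies
\[
(1-t)f'(t)=-\E\sum_{g\in R}\bigl(\Phi(R_t)-\Phi(R_t+g)\bigr)\le-zf(t).
\]
So $f(t)(1-t)^{-z}$ is nonincreasing, and the probability in question is at most $f(t)$.
\end{proof}

\section{Main Results}

Throughout, \emph{randomized polynomial time} means that, for any given $\zeta>0$, the algorithm returns a correct output with probability at least $1-\zeta$. Its running time and number of value queries are polynomial in $n$, $m$, and $\log(1/\zeta)$.

\medskip\noindent
{\bf Submodular Valuations:} Our main theorem is proved in Section~\ref{sec:mms}, using the estimates of Section~\ref{sec:random}. Its counterpart for the standard setting is proved in Appendix~\ref{app:standard}.

\begin{restatable}{theorem}{ThmMain}\label{thm:main}
Every instance with a secretive agent and nonnegative, monotone, submodular valuations admits a secretive $2/5$-$\MMS$ allocation. Such an allocation can be computed in randomized polynomial time.
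\end{restatable}

\begin{restatable}{theorem}{ThmStandard}\label{thm:standard}
If all $n$ agents have known nonnegative, monotone, submodular valuations, then there is a partition $(P_1,\dots,P_n)$ with $v_a(P_a)\ge\frac5{12}\mu_a$ for all $a\in[n]$. It can be computed in randomized polynomial time.
\end{restatable}

\noindent
{\bf Small Goods:} Section~\ref{sec:small} establishes the following matching bounds.

\begin{restatable}{theorem}{ThmSmall}\label{thm:small}
Fix $\delta\in(0,1/2)$. If $v_a(\{g\})\le\delta^2\mu_a/100$ for all $a\in[n-1]$ and $g\in\G$, then a secretive $(1-1/e-\delta)$-$\MMS$ allocation exists and can be computed in randomized polynomial time.
\end{restatable}

\begin{restatable}{theorem}{ThmHard}\label{thm:hard}
For every $\alpha\in(1-1/e,1]$ there is an $n$ for which any algorithm that finds a secretive $\alpha$-$\MMS$ allocation with probability at least $1/2$ needs $e^{\Omega(m)}$ value queries. This holds even for identical valuations with $v_a(\{g\})\le2n\mu_a/m$ for all $g$.
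\end{restatable}

\section{Random Sets under a Submodular Valuation}\label{sec:random}

This section concerns one agent, with valuation $v$ and threshold $\tau>0$. We are given disjoint sets $B_1,\dots,B_r\subseteq\G$, called \emph{blocks}. Each block has value at least $5\tau/2$ and contains no large good.

Scale so that $\tau=4/3$, and replace $v$ by $\min\{v,10/3\}$. This preserves monotonicity, submodularity, and the acceptable sets. The \emph{gap} of a set $S$ is $\gamma(S):=4/3-v(S)$, so $S$ is unacceptable exactly when $\gamma(S)>0$.

Fix an order on each block. For $g\in B_i$, let $B_i^{<g}$ be the set of its predecessors, and define its \emph{weight} at $S$ by
\[
d_g(S):=v\bigl((S\cup B_i^{<g})+g\bigr)-v\bigl(S\cup B_i^{<g}\bigr).
\]
The weights have three properties.
\begin{enumerate}
\item[(W1)] $0\le d_g(S)\le\gamma(S)-\gamma(S+g)$ and $d_g(S)<4/3$. In particular, $d_g(S)=0$ if $g\in S$.
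\item[(W2)] The weights in each block sum to $2+\gamma(S)$.
\item[(W3)] If $S\subseteq S'$, then $0\le d_g(S)-d_g(S')\le\gamma(S)-\gamma(S')$.
\end{enumerate}
Property (W1) and the first inequality of (W3) follow from monotonicity and submodularity. The sum in (W2) telescopes to $10/3-v(S)$. For the second inequality of (W3), note that the decreases within a block are nonnegative and, by (W2), sum to $\gamma(S)-\gamma(S')$.

Let $S$ be unacceptable, with gap $\gamma$. A good of a block is \emph{strong} at $S$ if its weight is at least $\gamma$, and \emph{weak} otherwise. Adding a strong good makes $S$ acceptable. By (W3), a strong good stays strong as $S$ grows. By (W1) and (W2),
\begin{equation}\label{eq:weak}
\text{the weak goods of a block weigh }
\begin{cases}
2+\gamma&\text{if it has no strong good,}\\
\text{more than }2/3+\gamma&\text{if it has exactly one.}
\end{cases}
\end{equation}

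\subsection{A Tail Bound}

\begin{lemma}\label{lem:tail}
If at most $D\le2r$ goods of $B_1\cup\dots\cup B_r$ lie outside $R$, then $\Pr[R_t\text{ is unacceptable}]\le4(1-t)^{2r-D}$ for $0\le t<1$.
\end{lemma}
\begin{proof}
Let $K(\gamma)=\max\{1+3\gamma/2,\,3\gamma\}$ for $\gamma>0$, and $K(\gamma)=0$ otherwise. We show that, for every unacceptable $S$ with gap $\gamma$ and every block $B_i$,
\begin{equation}\label{eq:K}
\sum_{g\in B_i}\bigl(K(\gamma)-K(\gamma-d_g(S))\bigr)\ge2K(\gamma).
\end{equation}
This suffices. Indeed, each term is at most $K(\gamma)$, so the terms with $g\in R$, taken over all blocks, sum to at least $(2r-D)K(\gamma)$. By (W1), Lemma~\ref{lem:ode} then applies to $\Phi(S)=K(\gamma(S))$, and $\Phi(\emptyset)\le4$.

A strong good contributes $K(\gamma)$ to \eqref{eq:K}, so we may assume that $B_i$ has at most one. If $\gamma\le2/3$, a weak good of weight $d$ contributes $3d/2$. Then \eqref{eq:K} follows from \eqref{eq:weak}, because $\frac32(\frac23+\gamma)=K(\gamma)$ and $\frac32(2+\gamma)\ge2K(\gamma)$.

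If $\gamma>2/3$, then $K(\gamma)=3\gamma$, and a weak good of weight $d$ contributes $\varphi(d):=\min\{3d,\frac32(d+\gamma)-1\}$. On $[0,\gamma]$ the function $\varphi$ is concave and increasing, with $\varphi(0)=0$ and $\varphi(\gamma)=3\gamma-1$. So weak goods of total weight at least $j\gamma+y$, where $j$ is an integer and $0\le y\le\gamma$, contribute at least $j\varphi(\gamma)+\varphi(y)$. There are three cases.
\begin{itemize}
\item With one strong good, the weak goods contribute at least $\varphi(\gamma)+\varphi(2/3)\ge3\gamma$.
\item With no strong good and $\gamma\le1$, they contribute at least $(2+\gamma)\varphi(\gamma)/\gamma=6\gamma+(3\gamma-2)(1-\gamma)/\gamma\ge6\gamma$.
\item With no strong good and $1\le\gamma\le4/3$, they contribute at least $2\varphi(\gamma)+\varphi(2-\gamma)=6\gamma$.\qedhere
\end{itemize}
\end{proof}

\subsection{The Probability of Drawing the Joker}

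Assume now that all blocks lie in $R$. For $S\subseteq R$, let $J(S):=\Pr[S\cup X\text{ is unacceptable}]$. If $S$ is acceptable, then $J(S)=0$. Otherwise, conditioning on the topmost card outside $S$ gives $(|R\setminus S|+1)J(S)=1+\sum_{g\in R\setminus S}J(S+g)$. Thus, for unacceptable $S$ and any number $b$,
\begin{equation}\label{eq:crit}
J(S)\le b\quad\Longleftrightarrow\quad b+\sum_{g\in R\setminus S}\bigl(b-J(S+g)\bigr)\ge1 .
\end{equation}

For an unacceptable $S$ with gap $\gamma$, let $\rho$ be one plus the number of strong goods. Let $w_i$ be the total weight of the strong goods in $B_i$, and let $W$ be the total weight of all weak goods. Put
\[
\xi:=\frac1\gamma\sum_{i=1}^r(2-w_i)^+,\qquad c:=0.48+0.12\gamma,\qquad L:=\rho+c\,(\xi-0.4\rho).
\]
The quantity $\xi$ measures, in units of the gap, weak weight that cannot disappear merely because $v(S)$ increases. We have
\begin{equation}\label{eq:basic}
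J(S)\le1/\rho\qquad\text{and}\qquad W\ge(1+\gamma/2)\,\gamma\xi .
\end{equation}
The first inequality holds because $S\cup X$ is acceptable unless the joker lies above every strong good. The second holds because the weak goods of $B_i$ weigh $2-w_i+\gamma\ge(1+\gamma/2)(2-w_i)^+$. The next lemma strengthens the first inequality when $\xi$ is large.

\begin{lemma}\label{lem:L}
If $S\subseteq R$ and $0<\gamma(S)\le1$, then $J(S)\le1/L$.
\end{lemma}
\begin{proof}
We use induction on $|R\setminus S|$. If $\xi\le0.4\rho$, then $0<L\le\rho$ and \eqref{eq:basic} applies. Otherwise $x:=\rho/\xi$ lies in $(0,5/2)$. Since $c\le0.6$,
\begin{equation}\label{eq:Lxi}
L/\xi=x+c(1-0.4x)\le0.6+0.76x .
\end{equation}
Put $\kappa:=1+\gamma/2\in[1,3/2]$, so that $c=0.24(1+\kappa)\le0.48\kappa$. Define
\[
\omega:=\frac c\kappa(1-0.4x)\in(0,1),\qquad b_\theta:=\frac{1-(1-\theta)\omega}{L}\quad(0\le\theta\le1).
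\]

\emph{Step 1: $(\rho+\xi)b_\theta\ge1+0.4\theta$ for all $\theta\in[0,1]$.} Both sides are affine in $\theta$, so we check the endpoints. At $\theta=1$, use \eqref{eq:Lxi} and $1+x\ge1.4(0.6+0.76x)$. At $\theta=0$, the inequality rearranges to
\[
c\,(1-0.4x)(1+\kappa+x)\le\kappa .
\]
By the AM--GM inequality, the left side is at most $0.024(1+\kappa)(3.5+\kappa)^2$. This convex function of $\kappa$ equals $0.972$ at $\kappa=1$ and $3/2$ at $\kappa=3/2$. It is therefore at most $\kappa$ on $[1,3/2]$.

\emph{Step 2: if $g\in R\setminus S$ and $S'=S+g$ has gap $\theta\gamma>0$, then $J(S')\le b_\theta$.} We use primes for the quantities at $S'$. Strong goods stay strong, so $\rho'\ge\rho$. By \eqref{eq:basic}, we may assume $\rho'<1/b_\theta$. Weights do not increase, and each of the $\rho'-\rho$ newly strong goods weighs less than $\gamma$. Hence $\theta\gamma\xi'\ge\gamma\xi-(\rho'-\rho)\gamma$. It follows that $L'\ge\Lambda(\rho')$, where
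\[
\Lambda(y):=y+c'\Bigl(\frac{\rho+\xi-y}{\theta}-0.4y\Bigr).
\]
By induction it suffices to show $\Lambda(\rho')\ge1/b_\theta$. As $\Lambda$ is affine, we need only check $y=1/b_\theta$ and $y=\rho$.

For $y=1/b_\theta$, Step 1 gives $\rho+\xi-y\ge0.4\theta y$, so $\Lambda(y)\ge y$. For $y=\rho$, note that $c'\le c$ and $c'/\theta=c+0.48(1-\theta)/\theta$. Also, by \eqref{eq:Lxi}, $\omega L\le0.48\,\xi\,(1-0.4x)(0.6+x)\le0.48\,\xi$. Therefore
\[
\Lambda(\rho)\ \ge\ L+0.48\,\xi\,\frac{1-\theta}{\theta}\ \ge\ L\Bigl(1+\frac{(1-\theta)\omega}{\theta}\Bigr)\ \ge\ \frac{L}{1-(1-\theta)\omega}=\frac1{b_\theta},
\]
where the last inequality uses $\theta\le1-(1-\theta)\omega$.

\emph{Step 3.} Apply \eqref{eq:crit} with $b=1/L$. By Step 2, every term of the sum is nonnegative. A strong good contributes $b$. A weak good $g$ contributes at least $b\,\omega\,d_g(S)/\gamma$. This is clear if $S+g$ is acceptable, and otherwise it follows from Step 2 and (W1). By \eqref{eq:basic}, the expression in \eqref{eq:crit} is at least $b(\rho+\omega\kappa\xi)=bL=1$.
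\end{proof}

We now derive a bound that depends only on $r$. Define
\[
\bar r:=\max\{r,5\},\qquad \lambda:=\frac{10\bar r+3}{30\bar r+19},\qquad \eta_r:=\frac12+1.3161\,\lambda .
\]
Then $5/16<\lambda<1/3$ and $(3r+1)\lambda\ge r$.

\begin{lemma}\label{lem:mean}
If all $r$ blocks lie in $R$, then $\Pr[X\text{ is unacceptable}]\le\eta_r/(r+\frac12)$.
\end{lemma}
\begin{proof}
Consider the increasing, concave, differentiable function
\[
h(\gamma):=\begin{cases}\frac12+\lambda\gamma,&0\le\gamma\le1,\\[2pt]
\frac12+\lambda+3\lambda\ln\frac{2+\gamma}{3},&1\le\gamma\le\frac43.\end{cases}
\]
Since $3\ln(10/9)<0.3161$, we have $h(4/3)\le\eta_r$. So it suffices to prove that $(r+\frac12)J(S)\le h(\gamma(S))$ for every unacceptable $S\subseteq R$. We use induction on $|R\setminus S|$, and write $\gamma=\gamma(S)$ and $h=h(\gamma)$.

By induction, $h-(r+\frac12)J(S+g)\ge0$ for all $g\in R\setminus S$. This difference equals $h$ if $g$ is strong. If $g$ is weak, it is at least $h(\gamma)-h(\gamma-d_g(S))\ge h'(\gamma)d_g(S)$, by (W1) and concavity. By \eqref{eq:crit}, we are done whenever
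\begin{equation}\label{eq:first}
\rho h+h'(\gamma)W\ge r+\tfrac12 .
\end{equation}

Suppose that $\gamma\ge1$. Then $h\ge\frac43h'(\gamma)\ge h'(\gamma)d_g(S)$ for each strong good $g$. By (W2), the left side of \eqref{eq:first} is at least $h+h'(\gamma)\,r(2+\gamma)\ge\frac12+\lambda+3\lambda r\ge r+\frac12$.

Suppose that $\gamma<1$. By Lemma~\ref{lem:L}, we are also done if $hL\ge r+\frac12$. To show that one of the two conditions holds, put $\nu:=\min\{3\gamma,3/2\}$. We prove that
\begin{equation}\label{eq:combo}
\bigl(\rho h+\lambda W-r-\tfrac12\bigr)+\nu\bigl(hL-r-\tfrac12\bigr)\ge0 .
\end{equation}
The left side splits into one term for each block and a remainder. A block $B_i$ with $j$ strong goods contributes
\[
jh+\lambda(2+\gamma-w_i)-1+\nu\Bigl(h\bigl[\,j(1-0.4c)+c\,(2-w_i)^+/\gamma\,\bigr]-1\Bigr).
\]
For $j=0$, $j=1$, and $j\ge2$, respectively, this is at least
\begin{align*}
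F_0&:=\lambda(2+\gamma)-1+\nu\bigl(2ch/\gamma-1\bigr),\\
F_1&:=h+\lambda\bigl(\tfrac23+\gamma\bigr)-1+\nu\bigl(h\bigl[1-0.4c+\tfrac23\,c/\gamma\bigr]-1\bigr),\\
F_2&:=2h-1+\nu\bigl(2h(1-0.4c)-1\bigr).
\end{align*}
The remainder, which comes from the extra $1$ in $\rho$ and the constants $-\frac12$, equals $F_2/2$. The following inequalities are verified in Appendix~\ref{app:claims}.

\begin{claim}\label{cl:F}
For $0<\gamma\le1$, we have $F_1\ge0$, $F_2\ge0$, and $F_0+F_2/(2\bar r)\ge0$.
\end{claim}

If $r_0\le\bar r$ blocks have no strong good, the left side of \eqref{eq:combo} is thus at least $r_0F_0+F_2/2\ge r_0\bigl(F_0+F_2/(2\bar r)\bigr)\ge0$.
\end{proof}

\section{Maximin Fair Division with a Secretive Agent}\label{sec:mms}

We first analyze Algorithm~\ref{alg:main} for given thresholds. We then show how to find suitable thresholds without knowing the maximin shares. Ties in the two loops are broken by index, so the outcome of the loops depends only on which goods are large for which agents.

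\begin{algorithm}[ht]
\caption{Secretive allocation for given thresholds}\label{alg:main}
{\bf Input:} Value oracles $v_a$ and thresholds $\tau_a$, for $a\in[n-1]$.\\
{\bf Output:} A partition $(P_1,\dots,P_n)$ of $\G$, or failure.
\begin{algorithmic}[1]
\STATE Set $A\leftarrow[n-1]$, $R\leftarrow\G$, and $A_1,A_2\leftarrow\emptyset$.
\WHILE{some $a\in A$ has at least two large goods in $R$}
\STATE Let $g$ be one of them. Set $P_a\leftarrow\{g\}$, delete $g$ from $R$, and move $a$ from $A$ to $A_1$.
\ENDWHILE
\STATE Set $R^*\leftarrow R$.
\WHILE{some $a\in A$ has a large good $g\in R$}
\STATE Set $P_a\leftarrow\{g\}$, delete $g$ from $R$, and move $a$ from $A$ to $A_2$.
\ENDWHILE
\STATE Set $C\leftarrow A_2\cup\{a\in A: a\text{ has no large good in }R^*\}$.
\IF{$A\neq\emptyset$}
\STATE Shuffle $R\cup\{\star\}$. Deal an acceptable set $P_a$ to each $a\in A$, and then deal a set that all agents in $C$ accept. Report failure if the joker is drawn.
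\ENDIF
\STATE Set $P_n\leftarrow R\setminus\bigcup_{a\in A}P_a$. Report failure if some agent in $C$ does not accept $P_n$.
\RETURN $(P_1,\dots,P_n)$.
\end{algorithmic}
\end{algorithm}

Below, $A$ and $R$ denote the sets left after both loops. Put $r:=|A|+1$ and $k:=|A_2|$, so that $n=|A_1|+k+r$. If $r\ge2$, the algorithm fails only when the deal fails, because $P_n$ contains the last set dealt.

\begin{lemma}\label{lem:correct}
If $\tau_a\ge\alpha\mu_a$ for all $a$, then any partition returned by Algorithm~\ref{alg:main} is a secretive $\alpha$-$\MMS$ allocation.
\end{lemma}
\begin{proof}
Renumber the agents so that $A_1$ comes first, in order of removal, followed by $A$ and then $A_2$. Every agent accepts her own bundle. An agent in $A_1$ left a second large good in $R$, and it ends up in a later bundle. An agent in $A\setminus C$ has a large good in $R^*\setminus R$, which is the bundle of an agent in $A_2$. An agent in $C$ accepts $P_n$. So every agent has a backup of higher index, and Lemma~\ref{lem:backup} applies.
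\end{proof}

For $r\ge2$, put $u_r:=(1-1/r)\eta_r$, and note that $0.45<u_r<1-1/r$. Let $z_a:=2r+k-1$ for $a\in A_2$ and $z_a:=2r+k$ for $a\in A\cap C$. The next lemma makes an assumption on one agent's threshold only.

\begin{lemma}\label{lem:agent}
Let $a$ be an agent with $\tau_a\le2\mu_a/5$. If $r=1$, then $a$ accepts $R$. If $r\ge2$, then
\begin{equation}\label{eq:tests}
p_a\le\frac{\eta_r}{r+1/2}\quad\text{if }a\in A,\qquad\qquad
p_a(1-u_r)\le\int_0^{u_r}4u^{z_a}\,du\quad\text{if }a\in C .
\end{equation}
\end{lemma}
\begin{proof}
We may assume $\tau_a>0$. Each deleted good lies in just one maximin bundle of $a$. So at least $r+k$ of these bundles lie in $R^*$, and at least $r$ lie in $R$. This settles the case $r=1$. If $a\in A$, then $R$ contains no large good for her, and Lemma~\ref{lem:mean} gives the first bound.

For the second bound we use Lemma~\ref{lem:tail} and substitute $u=1-t$. If $a\in A\cap C$, take as blocks $r+k$ maximin bundles in $R^*$. They contain no large good, and at most $k$ of their goods lie outside $R$. The exponent is $2(r+k)-k=z_a$. If $a\in A_2$, her only large good in $R^*$ is the one in $P_a$. Take as blocks $r+k-1$ maximin bundles in $R^*$ that avoid it. At most $k-1$ of their goods lie outside $R$, and the exponent is $2(r+k-1)-(k-1)=z_a$.
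\end{proof}

We need one more numerical fact, also verified in Appendix~\ref{app:claims}.

\begin{claim}\label{cl:num}
For every $r\ge2$, we have $4(r-1+1/r)\,u_r^{2r}\le0.99$.
\end{claim}

\begin{lemma}\label{lem:success}
Let $r\ge2$ and $\varepsilon:=1/(4800n^2)$. If the inequalities \eqref{eq:tests} hold for all agents up to an additive error $2\varepsilon$, then Algorithm~\ref{alg:main} succeeds with probability at least $1/(1200n)$.
\end{lemma}
\begin{proof}
For $0<u\le1-1/r$, we have $\sum_{a\in C}u^{z_a}\le u^{2r}y_k$, where $y_k:=ku^{k-1}+(r-1)u^k$. Here $y_0=r-1$ and $y_1\le r-1+1/r$. For $k\ge1$,
\[
y_k-y_{k+1}=u^{k-1}\bigl[(k+(r-1)u)(1-u)-u\bigr]\ge0,
\]
because $k+(r-1)u\ge ru$ and $1-u\ge1/r$. Hence $y_k\le r-1+1/r$ for all $k$.

Apply \eqref{eq:fail} with $s=1-u_r$. There are at most $2n$ error terms. By Claim~\ref{cl:num}, the failure probability is at most
\[
\frac{2r\,u_r}{2r+1}+(1-u_r)+\frac{4(r-1+1/r)\,u_r^{2r+1}}{2r+1}+4n\varepsilon
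\ \le\ 1-\frac{0.01\,u_r}{2r+1}+\frac1{1200n}.
\]
Since $u_r>0.45$ and $2r+1\le2.5n$, the subtracted term is at least $1/(600n)$.
\end{proof}

\ThmMain*
\begin{proof}
For existence, take $\tau_a=2\mu_a/5$ for all $a$. By Lemmas~\ref{lem:agent} and~\ref{lem:success}, the algorithm succeeds with positive probability, and Lemma~\ref{lem:correct} applies.

For computation, we start with high thresholds and lower that of any agent who fails a test, in the spirit of~\cite{BK,ABR}. Initially $\tau_a=v_a(\G)$. A \emph{phase} is a period during which the set of pairs $(a,g)$ with $g$ large for $a$ stays the same. This set only grows, so there are at most $nm+1$ phases. Within a phase, the outcome of the two loops is fixed.

If $r=1$, agent $a\in C$ passes her test if she accepts $R$. If $r\ge2$, we draw $M$ independent copies $(U_j,X_j)$ of $(U,X)$ at the start of the phase, and estimate $p_a$ and $p_a(1-u_r)$ by empirical frequencies. An agent passes if her estimates satisfy \eqref{eq:tests} up to an additive error $\varepsilon$.

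The Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Mas} states that the empirical distribution function of $M$ independent samples is everywhere within $\varepsilon$ of the true one, except with probability $2e^{-2M\varepsilon^2}$. Apply it to $v_a(X)$, and to the variable that equals $v_a(X)$ if $U>1-u_r$ and $v_a(\G)+1$ otherwise. With $M=O(n^4\log(nm/\zeta))$ and probability at least $1-\zeta/2$, all estimates are accurate to within $\varepsilon$, in every phase and for every threshold. Assume that this happens.

While some agent $a$ fails, lower $\tau_a$ to the largest smaller element of
\[
V_a:=\{0,\,v_a(R)\}\cup\{v_a(\{g\}):g\in\G\}\cup\{v_a(X_j):j\in[M]\},
\]
omitting the samples if $r=1$. An agent with threshold $0$ always passes. Each phase has at most $n(m+M+2)$ such steps.

We claim that $\tau_a\ge2\mu_a/5$ throughout. Suppose that a step first took $\tau_a$ below $2\mu_a/5$. Then, before this step, $V_a$ had no element in $[2\mu_a/5,\tau_a)$. Replacing $\tau_a$ by $2\mu_a/5$ would therefore have changed neither the large goods nor the outcome of her test. But at that threshold she passes, by Lemma~\ref{lem:agent}. This is a contradiction.

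When all agents pass, Algorithm~\ref{alg:main} succeeds surely if $r=1$. Otherwise it succeeds with probability at least $1/(1200n)$, by Lemma~\ref{lem:success}. So one of $O(n\log(2/\zeta))$ independent runs succeeds, except with probability $\zeta/2$. By Lemma~\ref{lem:correct}, its output is a secretive $2/5$-$\MMS$ allocation.
\end{proof}

\noindent
{\it Remark:} Sharper estimates of the terms in \eqref{eq:fail} cannot give the ratio $1/2$. Take goods $e_i,f_i,g_i$ for $i\in[n]$, put $\beta=2^{-n-2}$, and let every agent have the submodular valuation
\[
v(S)=\bigl(\tfrac12-\beta\bigr)\mathbf 1[\,e_i\in S\text{ for some }i\,]+\bigl(\tfrac12+\beta\bigr)\Bigl(1-\prod_{i=1}^n\bigl(1-\tfrac12|S\cap\{f_i,g_i\}|\bigr)\Bigr).
\]
The maximin share is $1$, and no good is large at threshold $1/2$. The set $\G_t$ is unacceptable with probability $(1-t)^n(1-t^2)^n+(1-(1-t)^n)(1-t)^{2n}$. Hence $np_a\to1+\frac12-\frac13=\frac76$ as $n\to\infty$, and the right side of \eqref{eq:fail} exceeds $1$ for large $n$.

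\section{Small Goods}\label{sec:small}

\subsection{Algorithmic Result}

\ThmSmall*
\begin{proof}
Skip the two loops of Algorithm~\ref{alg:main}, and take $A=C=[n-1]$ and $R=\G$. If the deal succeeds, then $P_n$ is a backup for every agent. Put $\beta:=1/e+\delta$, $q:=16/\delta$, $s:=(1-\delta/2)/n$, and $\tau_a:=(1-\beta)\mu_a$.

Fix an agent with $\mu_a>0$; the others accept every set. Scale so that $\mu_a=1$, and let $v=\min\{v_a,1\}$. Define weights as in Section~\ref{sec:random}, with her $n$ maximin bundles as blocks. The weights in each block sum to $1-v(S)$, and each weight is at most $\delta^2/100$.

Let $\Phi(S)=((1-v(S))/\beta)^q$ for unacceptable $S$, and $\Phi(S)=0$ otherwise. For unacceptable $S$, the numbers $y_g:=d_g(S)/(1-v(S))$ sum to $n$ and satisfy $qy_g\le16e\delta/100\le\delta/2$. Therefore
\[
\sum_g\bigl(\Phi(S)-\Phi(S+g)\bigr)\ge\Phi(S)\sum_g(1-e^{-qy_g})\ge nq(1-\delta/2)\,\Phi(S).
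\]
Since $\ln(1/\beta)\le1-\delta\le(1-\delta/2)^2$, Lemma~\ref{lem:ode} gives
\[
\Pr[v_a(R_t)<\tau_a]\le\beta^{-q}e^{-nq(1-\delta/2)t}\le e^{-nq(1-\delta/2)(t-s)} .
\]
Integrating yields $p_a(s)\le\delta/(12n)$, and hence $p_a\le s+\delta/(12n)$. By \eqref{eq:fail}, the deal fails with probability at most $ns+\delta/6=1-\delta/3$. This proves existence.

For computation, use the threshold search from the proof of Theorem~\ref{thm:main}. There is a single phase, the two bounds just obtained replace \eqref{eq:tests}, and $\varepsilon=\delta/(24n)$. The resulting thresholds are at least $(1-\beta)\mu_a$, and each deal succeeds with probability at least $\delta/6$.
\end{proof}

\subsection{Query Lower Bound}

The proof adapts the hidden-partition method of Mirrokni, Schapira, and Vondr\'ak~\cite{MSV} for welfare maximization.

\ThmHard*
\begin{proof}
Choose $\delta\in(0,1/2)$ with $\alpha(1-\delta)>1-1/e$, and an integer $n\ge(2/\delta)\ln(1/\delta)$. Let $m=n\ell$, and let $(B_1,\dots,B_n)$ be a uniformly random partition of $\G$ into sets of size $\ell$. Put $\psi(x)=e^{-x}$ on $[0,\delta]$ and $\psi(x)=e^{-\delta}(1+\delta-x)$ on $[\delta,1]$. This function is positive, decreasing, convex, and at most $e^{-x}$. Define
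\[
v(S)=\min\Bigl\{1-\delta,\ 1-\prod_{i=1}^n\psi\bigl(|S\cap B_i|/\ell\bigr)\Bigr\},\qquad
v_0(S)=\min\bigl\{1-\delta,\ 1-e^{-|S|/\ell}\bigr\}.
\]
The properties of $\psi$ make $v$ monotone and submodular, with $v\ge v_0$. Give every agent the valuation $v$. Each $B_i$ has value $1-\delta$, so $\mu_a=1-\delta$. Each good has value at most $1/\ell\le2n\mu_a/m$.

Fix a set $S$. If $|S|\ge\ell\ln(1/\delta)$, then $v(S)=v_0(S)=1-\delta$. Otherwise $\E|S\cap B_i|\le\delta\ell/2$. By Hoeffding's inequality for sampling without replacement, $|S\cap B_i|\le\delta\ell$ for all $i$, except with probability $ne^{-\delta^2\ell/2}$. In that case again $v(S)=v_0(S)$.

Consider an algorithm making at most $T$ queries. Fix its random bits and answer its queries by $v_0$. Except with probability $(T+n)ne^{-\delta^2\ell/2}$, the functions $v$ and $v_0$ agree on all queried sets and all output bundles. The algorithm then returns the same partition under $v$. Its smallest bundle has at most $\ell$ goods, and so has value at most $1-1/e<\alpha\mu_a$. A non-secretive agent receives this bundle whenever the secretive agent takes another one. Success with probability $1/2$ therefore requires $T=e^{\Omega(m)}$.
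\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABR} E.~R. Arunachaleswaran, S.~Barman, and N.~Rathi. Fair division with a secretive agent. In \emph{AAAI}, 2019. arXiv:1811.10859.

\bibitem{Asada} M.~Asada, F.~Frick, V.~Pisharody, M.~Polevy, D.~Stoner, L.~H. Tsang, and Z.~Wellner. Fair division and generalizations of Sperner- and KKM-type results. \emph{SIAM J. Discrete Math.}, 32(1), 2018.

\bibitem{BK} S.~Barman and S.~K. Krishnamurthy. Approximation algorithms for maximin fair division. \emph{ACM Trans. Econ. Comput.}, 8(1), 2020.

\bibitem{BUF} G.~Ben Uziahu and U.~Feige. On fair allocation of indivisible goods to submodular agents. arXiv:2303.12444, 2023.

\bibitem{Bud} E.~Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. \emph{J. Polit. Econ.}, 119(6), 2011.

\bibitem{CCPV} G.~Calinescu, C.~Chekuri, M.~P\'al, and J.~Vondr\'ak. Maximizing a monotone submodular function subject to a matroid constraint. \emph{SIAM J. Comput.}, 40(6), 2011.

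\bibitem{CKKM} C.~Chekuri, P.~Kulkarni, R.~Kulkarni, and R.~Mehta. 1/2-approximate MMS allocation for separable piecewise linear concave valuations. In \emph{AAAI}, 2024.

\bibitem{FF} U.~Feige and A.~Fine. Constant-MMS allocations with subadditive valuations. arXiv:2612.31277, 2026.

\bibitem{GHSSY} M.~Ghodsi, M.~T. Hajiaghayi, M.~Seddighin, S.~Seddighin, and H.~Yami. Fair allocation of indivisible goods: Beyond additive valuations. \emph{Artif. Intell.}, 303:103633, 2022.

\bibitem{Jud} \emph{Judicious $r$-partitions of $r$-graphs}. Preprint, arXiv:2612.46904.

\bibitem{KKM} P.~Kulkarni, R.~Kulkarni, and R.~Mehta. Maximin share allocations for assignment valuations. In \emph{AAMAS}, 2023.

\bibitem{LS} B.~Li and A.~Sun. Toward constant-factor maximin share guarantees for subadditive valuations. arXiv:2611.05073, 2026.

\bibitem{Mas} P.~Massart. The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Ann. Probab.}, 18(3), 1990.

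\bibitem{MSV} V.~Mirrokni, M.~Schapira, and J.~Vondr\'ak. Tight information-theoretic lower bounds for welfare maximization in combinatorial auctions. In \emph{EC}, 2008.

\bibitem{NPS} R.~Neogi, K.~Pashkovich, and C.~Swamy. Constant-factor maximin share allocations over subadditive valuations. arXiv:2612.35816, 2026.

\bibitem{PW} A.~D. Procaccia and J.~Wang. Fair enough: Guaranteeing approximate maximin shares. In \emph{EC}, 2014.

\bibitem{Woo} D.~R. Woodall. Dividing a cake fairly. \emph{J. Math. Anal. Appl.}, 78(1), 1980.

\end{thebibliography}

\appendix

\section{5/12-MMS Allocations in the Standard Setting}\label{app:standard}

Without a secretive agent no backup is needed, which leaves room for a higher threshold.

\ThmStandard*
\begin{proof}
Take $\tau_a=5\mu_a/12$. While a remaining agent has a remaining large good, give it to her and remove both. Suppose that $r\ge1$ agents and a set $R$ of goods remain. Each remaining agent has $r$ maximin bundles in $R$, and they contain no large good. We show that $p_a\le0.997/(r+\frac12)$, whatever the other agents' thresholds. By Lemma~\ref{lem:deal}, dealing to the $r$ agents then succeeds with probability at least $0.003$. Leftover goods are assigned arbitrarily. The algorithmic statement follows from the threshold search of Theorem~\ref{thm:main}, with this bound as the test and $\varepsilon=1/(1000n)$.

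Assume $\tau_a>0$. Scale so that $\tau_a=10/7$, cap the valuation at $24/7$, and define the gap as $10/7-v(S)$. Properties (W1)--(W3) hold with $10/7$ in place of $4/3$. Lemma~\ref{lem:L} does not use this upper bound on the weights, so it still holds. Repeat the proof of Lemma~\ref{lem:mean} with $\lambda=1/3$ and
\[
h(\gamma)=0.53+\gamma/3\quad(0\le\gamma\le1),\qquad h(\gamma)=h(1)+\ln\tfrac{2+\gamma}{3}\quad(1\le\gamma\le\tfrac{10}7).
\]
Here $h(10/7)=0.53+\frac13+\ln\frac87<0.997$. For $\gamma\ge1$ we have $h\ge\frac{10}7h'(\gamma)$, so the left side of \eqref{eq:first} is at least $h+r\ge r+\frac12$.

Let $\gamma<1$. The expressions $F_0$ and $F_2$ are nondecreasing in $h$ and $\lambda$, and both of these have increased. So the inequalities of Claim~\ref{cl:F} for $F_0$ and $F_2$ remain true. In $F_1$, both occurrences of $2/3$ become $2-10/7=4/7$. Expanding and rounding down gives
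\[
F_1\ge\tfrac23\gamma-0.28+\nu\,\bigl(0.145/\gamma-0.445+0.25\gamma\bigr).
\]
For $\gamma\le1/2$ this is at least $0.155-0.67\gamma+0.75\gamma^2$, which is positive because its discriminant is negative. For $\gamma\ge1/2$ it equals $\frac{25}{24}\gamma+0.2175/\gamma-0.9475$. By the AM--GM inequality, the first two terms sum to more than $0.95$. So $F_1\ge0$, and the induction goes through.
\end{proof}

\section{Proofs of Claims~\ref{cl:F} and~\ref{cl:num}}\label{app:claims}

\begin{proof}[Proof of Claim~\ref{cl:F}]
Recall that $h=\frac12+\lambda\gamma$, $c=0.48+0.12\gamma$, and $\nu=\min\{3\gamma,3/2\}$. Each $F_j$ increases with $\lambda$, so in the first three cases we may take $\lambda=5/16$.

\smallskip\noindent
\emph{Case {\rm I}: $F_2$.} We have $2h(1-0.4c)=0.808+0.457\gamma-0.03\gamma^2\ge0.808$. Hence $F_2\ge0.625\gamma-0.192\cdot3\gamma\ge0$.

\smallskip\noindent
\emph{Case {\rm II}: $F_1$.} Expanding gives
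\[
F_1=\tfrac58\gamma-\tfrac7{24}+\nu\bigl(0.16/\gamma-0.456+0.2535\gamma-0.015\gamma^2\bigr).
\]
On $(0,1/2]$ the derivative is $-0.743+1.521\gamma-0.135\gamma^2\le-0.01625$. On $[1/2,1]$ it is
\[
0.625+1.5\bigl(-0.16/\gamma^2+0.2535-0.03\gamma\bigr)\ge0.625+1.5(-0.64+0.2235)>0 .
\]
So the minimum is attained at $\gamma=1/2$, where $F_1=1/750$.

\smallskip\noindent
\emph{Case {\rm III}: $F_0$ for $\gamma\le1/2$.} Since $2ch\ge0.48+0.3\gamma$, we have $F_0\ge-\frac38+3(0.48-0.7\gamma)>0$. With Case I, this gives the third inequality of the claim.

\smallskip\noindent
\emph{Case {\rm IV}: $F_0$ for $\gamma\ge1/2$.} Here we keep the true value of $\lambda$. The derivatives in $\gamma$ satisfy $F_0'=1.36\lambda-0.72/\gamma^2<-1/4$ and $F_2'\le5\lambda\le5/3$. As $\bar r\ge5$, the function $F_0+F_2/(2\bar r)$ is decreasing, so it suffices to check $\gamma=1$. There,
\[
\bar rF_0+\tfrac12F_2=\bigl[(3\bar r+1)\lambda-\bar r\bigr]+\tfrac32\bigl[(\tfrac12+\lambda)(1.2\bar r+0.76)-\bar r-\tfrac12\bigr].
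\]
By the definition of $\lambda$, the first bracket equals $3/(30\bar r+19)$ and the second equals $0$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:num}]
For $r=2,3,4$ we have $\eta_r<0.913$, and the expression in the claim is less than $0.27$, $0.48$, and $0.63$, respectively.

For $r\ge5$ we have $\eta_r=0.9387-4.387/(30r+19)$, so
\[
2r\ln\eta_r\le2r\ln0.9387-\frac{2r\cdot4.387}{0.9387\,(30r+19)}\le-0.1265\,r-0.2765 .
\]
Also, $(1-1/r)^{2r}\le e^{-2-1/r}$ and $r-1+1/r\le(r-1)e^{1/(r(r-1))}$. Multiplying these bounds gives
\[
4(r-1+1/r)\,u_r^{2r}\ \le\ \bigl[4e^{-2.403}\bigr]\cdot\bigl[(r-1)e^{-0.1265(r-1)}\bigr]\cdot\bigl[e^{-(r-2)/(r(r-1))}\bigr].
\]
The first factor is less than $0.3618$, and the second is at most $1/(0.1265e)<2.909$. For $5\le r\le15$, the third factor is at most $e^{-13/210}<0.94$, so the product is less than $0.99$. For $r\ge16$, the second factor is at most $15e^{-1.8975}<2.3$, so the product is less than $0.84$.
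\end{proof}

\end{document}
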